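# Competing Mechanisms with Two Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several principals simultaneously post mechanisms for the same privately informed agents. With three or more agents, a folk theorem describes the equilibrium allocations. We solve the two-agent case, without transfers, for generic payoffs of the agents that are additive across principals. The equilibrium allocations form a nonempty polytope, described explicitly in terms of primitives. With private values, the folk theorem survives exactly when each principal has an action that all types of both agents rank last.

## 1. Introduction

A firm that contracts with the same suppliers as its rivals can ask those suppliers what the rivals have offered, and commit to act on the answer. If the answer is reliable, each firm can retaliate against a deviation that it never observes. This paper asks how much retaliation is possible when there are only two agents to ask.

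The benchmark is the folk theorem of Yamashita (2010) for three or more agents. Each principal asks the agents which mechanism he should use and follows the majority. No agent can overturn the majority, so the agents' wishes play no role in the choice of punishments. An incentive compatible allocation is then an equilibrium allocation as soon as every principal receives a certain threshold payoff.

With two agents there is no majority. A principal who hears two different stories knows that one is false, but not which. If he has an outcome that is bad for both agents in all circumstances, such as a large fine, the difficulty disappears. Without such an outcome, to our knowledge, no characterization of the equilibrium allocations has been available.

We provide one when each agent's payoff is a sum of payoffs from the different principals. Types may be correlated, values may be interdependent, and the principals' payoffs are unrestricted. Theorem 1 shows that, generically, the equilibrium allocations are described by three families of linear inequalities. The first two are the familiar ones: agents report their types truthfully, and no principal gains by deviating and being punished. The third is specific to two agents. For each pair of conflicting stories, the principal needs a *uniform punishment*, a single response that deters both agents, whatever their types.

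The characterization rests on three facts. First, any two equilibria of a two-agent mechanism generate a uniform punishment. Second, a deviating principal can approximate any incentive compatible rule with a finite mechanism that has a unique equilibrium, so his rivals cannot count on the agents to sabotage it. Third, the existence of a uniform punishment is preserved under averaging. The minimax theorem therefore replaces the family of reactions to all possible deviations by one reaction per deviator.

We then ask when the third family of inequalities binds. With private values, it is redundant for all payoffs of the principals if and only if every principal has an action that all types of both agents rank last. The folk theorem thus does not extend to two agents. We do not obtain a characterization for agents' payoffs that are not additive across principals, and that case remains open.

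***Related literature.*** Epstein and Peters (1999) give a revelation principle for competing mechanisms in which agents report the mechanisms on offer. With one agent, menus suffice (Peters, 2001; Martimort and Stole, 2002). Yamashita (2010) is the closest paper to this one, and our equilibrium mechanisms are two-agent versions of his recommendation mechanisms. His threshold is defined by an optimization over all mechanisms, whereas ours is the value of a finite linear program. Peters and Troncoso-Valverde (2013) prove a folk theorem for games in which sufficiently many players all commit and communicate. Attar, Campioni, Mariotti and Piaser (2021) and Attar, Campioni, Mariotti and Pavan (2021) show that folk theorems can fail when agents take actions, or when principals make private disclosures. The failure here has a different source and needs neither feature.

Our tools come largely from implementation theory. Lemma 2 is the intersection argument of Moore and Repullo (1990) and Dutta and Sen (1991, 1994). Lemma 3 adapts the mechanism of Abreu and Matsushima (1992a,b), with changes in a lottery playing the role of fines, under a type diversity condition as in Serrano and Vohra (2005). Correlation across principals is produced by a jointly controlled lottery (Aumann and Maschler, 1995). Punishments that work against every type of an offender appear in Forges (2013) and in the two-expert cheap-talk game of Atakan, Ekmekci and Renou (2021). We take the name from these papers, and Proposition 1 uses the same duality step as the latter.

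## 2. The Model

There are $J\ge2$ principals and two agents. Principal $j$ has a finite set $X_j$ of at least two actions, and $X=\prod_jX_j$. Agent $i$ privately observes a type $\theta_i$ in a finite set $\Theta_i$. The state $\theta=(\theta_1,\theta_2)\in\Theta$ has a common prior $\pi$ with full support. Principal $j$'s payoff is $v_j(x,\theta)$, and agent $i$'s payoff is

$$\sum_{j=1}^Ju_{ij}(x_j,\theta).$$

We extend $u_{ij}(\cdot,\theta)$ linearly to $\mathbb R^{X_j}$, and in particular to lotteries.

The game has two stages. First, the principals simultaneously post mechanisms. Second, the agents observe all the mechanisms and simultaneously send a private message to each principal. Each principal's action is then drawn according to his mechanism.

Formally, a *mechanism* $G_j$ consists of two message spaces $M_{1j},M_{2j}$, which are Borel subsets of Euclidean spaces, and a measurable map $g_j:M_{1j}\times M_{2j}\to\Delta(X_j)$. An *equilibrium of $G_j$* is a possibly mixed Bayesian equilibrium of the game that $G_j$ induces between the agents when their payoffs are $u_{1j}$ and $u_{2j}$. A principal may post any mechanism that has an equilibrium. This includes every finite mechanism.

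Given a profile of mechanisms, a strategy for agent $i$ is a map $\sigma_i:\Theta_i\to\Delta(\prod_jM_{ij})$. The agents randomize independently of each other. Given the messages, the principals' actions are drawn independently. A *continuation equilibrium* is a Bayesian equilibrium of this game.

**Lemma 1.** *A pair $(\sigma_1,\sigma_2)$ is a continuation equilibrium if and only if, for each $j$, its marginals on $M_{1j}$ and $M_{2j}$ form an equilibrium of $G_j$.*

*Proof.* An agent's expected payoff is a sum over $j$, and the $j$-th term depends only on these two marginals. An agent can change one of his marginals without changing the others. ∎

In particular, continuation equilibria always exist. An *equilibrium* is a profile of mechanisms, together with a continuation equilibrium for every profile, such that no principal gains by posting another mechanism. The induced map $\mu:\Theta\to\Delta(X)$ is an *equilibrium allocation*. We write $V_j(\mu)$ for principal $j$'s expected payoff from $\mu$.

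A *rule* for principal $j$ is a map $d:\Theta\to\Delta(X_j)$. Let

$$U_{ij}(d,t_i\mid\theta_i)=\sum_{\theta_{-i}}\pi(\theta_{-i}\mid\theta_i)\,u_{ij}\big(d(t_i,\theta_{-i}),\theta\big)$$

be the payoff of type $\theta_i$ from reporting $t_i$ when the other agent is truthful. Put $U_{ij}(d\mid\theta_i)=U_{ij}(d,\theta_i\mid\theta_i)$. The rule is *incentive compatible* if $U_{ij}(d,t_i\mid\theta_i)\le U_{ij}(d\mid\theta_i)$ for all $i,\theta_i,t_i$. These rules form a nonempty polytope $D_j$. Every equilibrium of a mechanism induces a rule in $D_j$, because one type can imitate another.

For a rule $q$ of principal $k$ and a map $\nu:\Theta\to\Delta(X_{-k})$, we denote by $q\otimes\nu$ the allocation that draws $x_k$ and $x_{-k}$ independently in each state.

**Assumption 1.** For every principal $j$:

(a) For each agent $i$, the functions $x_j\mapsto\sum_{\theta_{-i}}\pi(\theta_{-i}\mid\theta_i)u_{ij}(x_j,\theta)$, for $\theta_i\in\Theta_i$, are nonconstant and represent pairwise different preferences over $\Delta(X_j)$.

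(b) In every state $\theta$, the vectors $u_{1j}(\cdot,\theta)$, $u_{2j}(\cdot,\theta)$ and $(1,\dots,1)$ are linearly independent.

When each principal has at least three actions, the assumption holds outside a closed null set of payoffs. The same is true within the class of private-value payoffs. Remark 4 weakens part (b).

## 3. The Main Result

Suppose that agent 1 tells principal $j$ to use the rule $d$, while agent 2 tells him to use $d'$. Either $d'$ is called for and agent 1 is lying, or $d$ is called for and agent 2 is lying. A rule $z$ is a *uniform punishment for the ordered pair $(d,d')$* if it deters both lies:

$$
\begin{aligned}
U_{1j}(z,t_1\mid\theta_1)&\le U_{1j}(d'\mid\theta_1)&&\text{for all }\theta_1,t_1,\\
U_{2j}(z,t_2\mid\theta_2)&\le U_{2j}(d\mid\theta_2)&&\text{for all }\theta_2,t_2.
\end{aligned}
\tag{1}
$$

An incentive compatible rule $d$ is itself a uniform punishment for $(d,d)$.

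Principal $j$ must distinguish the *scenarios* in $S_j=\{0\}\cup\{k:1\le k\le J,\ k\ne j\}$. Scenario $0$ means that nobody has deviated, and scenario $k$ means that principal $k$ has.

**Theorem 1.** *Under Assumption 1, $\mu$ is an equilibrium allocation if and only if there are maps $\nu^k:\Theta\to\Delta(X_{-k})$, $k=1,\dots,J$, with the following properties. Here $d_j^0$ and $d_j^k$ denote the marginals of $\mu$ and $\nu^k$ on $X_j$.*

1. *$d_j^s\in D_j$ for all $j$ and all $s\in S_j$.*
2. *$V_k(\mu)\ge V_k(q\otimes\nu^k)$ for all $k$ and all $q\in D_k$.*
3. *For all $j$ and all $r,s\in S_j$, the pair $(d_j^r,d_j^s)$ has a uniform punishment $z_j^{rs}$.*

*The conditions are sufficient without Assumption 1. If each agent has a single type, they are also necessary without it.*

An example shows how the conditions work. There are two principals, and each chooses $C$ or $D$. Playing $C$ costs a principal 1 and gives his rival 2. Each agent is of type $+$ or $-$, independently and with equal probabilities. Type $+$ receives 1 from each principal who plays $C$, and type $-$ receives 1 from each principal who plays $D$. No action is bad for all types. The example violates Assumption 1(b), but our claims about it use only the sufficiency part of the theorem and Lemma 2 below.

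Consider two incentive compatible rules. The *generous* rule plays $C$ unless both agents are of type $-$. The *harsh* rule plays $C$ only if both are of type $+$. Under either rule, every type of either agent expects at least $1/2$. A fair coin gives every type exactly $1/2$, so it is a uniform punishment for both ordered pairs.

Let both principals use the generous rule on the path, and let each answer a deviation with the harsh rule. Each earns $3/4$, while a deviator earns at most $1/2$. This is therefore an equilibrium allocation.

Full cooperation, which pays each principal 1, is not. Let $d$ be the rule that always plays $C$, and let $d'$ be the rule induced by any other equilibrium of the same mechanism. By Lemma 2, the pair $(d,d')$ has a uniform punishment. It must give payoff zero to type $-$ of agent 2 after every report, so it always plays $C$. By (1), type $+$ of agent 1 then obtains $C$ for sure under $d'$. Exchanging the agents gives the same conclusion for type $+$ of agent 2. Hence $d'$ plays $C$ with probability at least $3/4$, and a principal who commits to $D$ earns at least $3/2$. With a third agent, full cooperation would be sustainable.

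The proof of Theorem 1 uses two lemmas. The first limits the range of behavior that one mechanism can support. Let $C(G_j)$ be the closed convex hull of the set of rules induced by the equilibria of $G_j$.

**Lemma 2.** *$C(G_j)\subseteq D_j$, and every ordered pair of rules in $C(G_j)$ has a uniform punishment.*

*Proof.* The inclusion holds because $D_j$ is closed and convex. Let the equilibria $\sigma$ and $\sigma'$ of $G_j$ induce $d$ and $d'$. Define

$$z(\theta)=\iint g_j(m_1,m_2)\,\sigma_1(dm_1\mid\theta_1)\,\sigma_2'(dm_2\mid\theta_2).$$

Facing $\sigma_2'$, type $\theta_1$ could play $\sigma_1(t_1)$ and obtain $U_{1j}(z,t_1\mid\theta_1)$. Since $\sigma'$ is an equilibrium, the first line of (1) holds. Facing $\sigma_1$, type $\theta_2$ could play $\sigma_2'(t_2)$. Since $\sigma$ is an equilibrium, the second line holds.

The inequalities (1) are linear in $(d,d',z)$. The pairs that have a uniform punishment therefore form a polytope. This polytope contains $E\times E$, where $E$ is the set of equilibrium rules. It thus contains the closed convex hull of $E\times E$, which is $C(G_j)\times C(G_j)$. ∎

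The second lemma describes what a deviator can secure.

**Lemma 3.** *Suppose that Assumption 1 holds or that each agent has a single type. For every principal $k$ and every $q\in D_k$, there are rules $q_\varepsilon$ converging to $q$ as $\varepsilon\to0$, and finite mechanisms $\Gamma_\varepsilon$, with the following property. In every equilibrium of $\Gamma_\varepsilon$ and every state $\theta$, the mechanism selects the lottery $q_\varepsilon(\theta)$ with probability one.*

We prove Lemma 3 at the end of this section.

**Proof of Theorem 1.** *Sufficiency.* Choose measurable maps $h^0:\Theta\times[0,1)\to X$ and $h^k:\Theta\times[0,1)\to X_{-k}$ such that, for uniformly distributed $y$, the laws of $h^0(\theta,y)$ and $h^k(\theta,y)$ are $\mu(\theta)$ and $\nu^k(\theta)$.

Principal $j$ asks agent $i$ for a scenario, a type and a number:

$$(s_i,t_i,y_i)\in S_j\times\Theta_i\times[0,1).$$

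If $s_1=s_2=s$, he plays the $j$-th coordinate of $h^s\big(t,\ (y_1+y_2)\bmod1\big)$, where $t=(t_1,t_2)$. If $s_1\ne s_2$, he plays the lottery $z_j^{s_1s_2}(t)$.

For each $s\in S_j$, it is an equilibrium of this mechanism for both agents to send $s$, their true types and uniformly distributed numbers. To check this, consider agent 1.

- Suppose he sends $(s,t_1,y_1)$. The sum $(y_1+y_2)\bmod 1$ is uniform, so the action has law $d_j^s(t_1,\theta_2)$. By condition 1, he does not gain.
- Suppose he sends $(r,t_1,y_1)$ with $r\neq s$. The action has law $z_j^{rs}(t_1,\theta_2)$. By the first line of (1), he does not gain.

Agent 2 is deterred in the same way, by the second line of (1) applied to $z_j^{sr}$.

On the path, let each agent $i$ draw one uniform number $y_i$ and send $(0,\theta_i,y_i)$ to all principals. By Lemma 1, this is a continuation equilibrium, and it induces $\mu$.

If principal $k$ alone posts another mechanism $\Gamma$, let agent $i$ send $(k,\theta_i,y_i)$ to all the other principals. Independently of these numbers, let the agents play some equilibrium of $\Gamma$. This is again a continuation equilibrium. It induces $q\otimes\nu^k$ for some $q\in D_k$, so condition 2 makes the deviation unprofitable. After all remaining profiles, select any continuation equilibrium.

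*Necessity.* Let $(G_1,\dots,G_J)$ be the mechanisms of an equilibrium with allocation $\mu$. By Lemma 1, $d_j^0\in C(G_j)$ for each $j$.

Fix $k$. Let $P_k$ be the set of maps $\nu:\Theta\to\Delta(X_{-k})$ whose marginal on $X_j$ belongs to $C(G_j)$ for every $j\ne k$. This set is nonempty, compact and convex.

Take $q\in D_k$, and suppose that principal $k$ posts the mechanism $\Gamma_\varepsilon$ of Lemma 3. In the continuation equilibrium that follows, his lottery is $q_\varepsilon(\theta)$ almost surely. Given the state, his action is therefore independent of the others' actions. By Lemma 1, the allocation is $q_\varepsilon\otimes\nu$ for some $\nu\in P_k$. The deviation is not profitable, so

$$\min_{\nu\in P_k}V_k(q_\varepsilon\otimes\nu)\le V_k(\mu).$$

The left side is continuous in $q_\varepsilon$. Letting $\varepsilon\to0$ and maximizing over $q$, we obtain

$$\max_{q\in D_k}\ \min_{\nu\in P_k}V_k(q\otimes\nu)\le V_k(\mu).$$

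The function $V_k(q\otimes\nu)$ is bilinear, and both sets are compact and convex. By the minimax theorem, there is a single $\nu^k\in P_k$ that satisfies condition 2.

Finally, all the rules $d_j^s$, $s\in S_j$, belong to $C(G_j)$. Conditions 1 and 3 follow from Lemma 2. ∎

**Corollary 1.** *An equilibrium always exists. Under Assumption 1, the equilibrium allocations form a polytope. Any linear objective can be maximized over it by a linear program of size polynomial in $J$, $|X|$ and $|\Theta|$.*

*Proof.* Consider the game in which each principal $j$ chooses a rule $q_j\in D_j$ and the actions are drawn independently. Payoffs are multilinear and the strategy sets are polytopes, so this game has a Nash equilibrium. Take $\mu=\bigotimes_jq_j$, $\nu^k=\bigotimes_{j\ne k}q_j$ and $z_j^{rs}=q_j$. Conditions 1–3 hold, which proves existence.

Conditions 1 and 3 are linear in $(\mu,\nu,z)$. Condition 2 bounds the value of a linear program in $q$ whose objective is linear in $\nu^k$. By duality, it is equivalent to the existence of multipliers satisfying polynomially many linear inequalities. The equilibrium allocations are thus a bounded projection of a polyhedron described by polynomially many inequalities. ∎

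The existence statement contrasts with Myerson's (1982) example of competing principals without an equilibrium. The characterization is also robust to several changes in the game.

**Remark 1.** The proof of necessity uses only deviations to finite mechanisms. The theorem therefore holds for any smaller class of mechanisms that contains the finite ones and those constructed in the proof of sufficiency.

**Remark 2.** Allowing the principals to randomize over finitely many mechanisms adds no allocations. Suppose that principal $j$ posts $G$ with probability $p_j(G)$. Replace $C(G_j)$ in the proof by $\sum_Gp_j(G)\,C(G)$. This set is compact and convex. Any two of its members have a uniform punishment, obtained by averaging the punishments of their components. The proof of necessity is otherwise unchanged.

**Remark 3.** The theorem remains true if each principal can send private signals to the agents before they report, and can let his action depend on these signals.

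Sufficiency is unaffected, since the agents can ignore a deviator's signals when dealing with the other principals. For necessity, define $C(G_j)$ from the $X_j$-marginals of all continuation equilibria of profiles that contain $G_j$. In the proof of Lemma 2, define $z$ by letting each agent feed his strategy with the true signal from principal $j$ and with privately simulated signals from the other principals. Such a strategy is a feasible deviation. Against it, the opponent's true outside signals and simulated ones produce the same distribution of outcomes, so (1) holds as before. The proof of Lemma 3 applies conditionally on an agent's signals, which are independent of the state.

**Proof of Lemma 3.** If each agent has a single type, let the mechanism play $q$ regardless of the messages. Otherwise, Assumption 1 holds. We omit the index $k$ from the agents' payoffs and proceed in three steps.

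*Step 1: test lotteries and fines.* Take the expected payoff vector of type $\theta_i$ in Assumption 1(a), subtract its mean, and normalize it to Euclidean length one. Call the result $e_i(\theta_i)$. These unit vectors are distinct across the types of agent $i$.

Let $c$ be the uniform lottery on $X_k$, let $\rho=1/(2|X_k|)$, and define

$$\ell(t)=c+\frac{\rho}{2}\big(e_1(t_1)+e_2(t_2)\big).$$

This is a lottery, and each of its coordinates is at least $\rho$. The part of type $\theta_i$'s expected payoff from $\ell$ that depends on his own report is a positive multiple of $\langle e_i(\theta_i),e_i(t_i)\rangle$. Hence there is $\kappa>0$ such that every false report loses at least $\kappa$ under $\ell$, whatever the other agent's strategy.

Fix $\varepsilon\in(0,1)$ and put $p=(1-\varepsilon)q+\varepsilon\ell$. Since $q$ is incentive compatible, a false report loses at least $\varepsilon\kappa$ under $p$ when the other agent is truthful.

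By Assumption 1(b), for each $i$ and $\theta$ there is a vector $f_i(\theta)\in\mathbb R^{X_k}$ whose coordinates sum to zero and such that

$$u_i(f_i(\theta),\theta)=-1,\qquad u_{-i}(f_i(\theta),\theta)=0.$$

In state $\theta$, adding $f_i(\theta)$ to a lottery fines agent $i$ and leaves the other agent unaffected.

*Step 2: the mechanism.* Agent $i$ sends $K+1$ reports $t_i^0,\dots,t_i^K\in\Theta_i$. Let $\tau_i$ be the first $h\ge1$ with $t_i^h\ne t_i^0$, and let $\tau_i=\infty$ if there is none. Agent $i$ is *fined* if $\tau_i<\infty$ and $\tau_i\le\tau_{-i}$. The mechanism selects

$$\varepsilon\,\ell(t^0)+\frac{1-\varepsilon}{K}\sum_{h=1}^Kp(t^h)+\gamma\sum_{i\text{ fined}}f_i(t^0).\tag{2}$$

To choose $\gamma$ and $K$, let $B$ bound both the absolute values of the coordinates of all $f_{i'}(\theta')$ and all the numbers $|u_i(f_{i'}(\theta'),\theta)|$. Let $R$ bound all the differences $|u_i(x,\theta)-u_i(x',\theta)|$. Choose $\gamma>0$ and then $K$ so that

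$$2\gamma B\le\varepsilon\rho,\qquad4\gamma B<\varepsilon\kappa,\qquad K\gamma>2R.$$

The first inequality makes (2) a lottery.

*Step 3: all reports are truthful in every equilibrium.* Correcting a false $t_i^0$, with the other reports held fixed, gains at least $\varepsilon\kappa$ in the first term of (2). It does not affect the second term, and it loses at most $4\gamma B$ in the third. Thus $t^0=\theta$ with probability one. From now on, a fine costs the fined agent exactly $\gamma$ and does not affect the other agent.

Let $h\ge1$, and suppose that all reports with index below $h$ are truthful with probability one. Suppose that type $\theta_i$ sends, with positive probability, a message with $t_i^h\ne\theta_i$. Consider correcting this one report. Let $\eta$ be the probability, conditional on $\theta_i$, that the other agent's $h$-th report is false.

With the original message, agent $i$ is fined for sure. With the corrected one, he is not fined when the other agent's $h$-th report is false. The correction therefore gains at least $\gamma\eta$ in the third term of (2).

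Now consider the payoff from $p(t^h)$. If the other agent's $h$-th report were always true, the correction would raise its expectation by at least $\varepsilon\kappa$. On the event that this report is false, the realized gain differs from that benchmark by at most $2R$. The total gain from the correction is thus at least

$$\gamma\eta+\frac{1-\varepsilon}{K}\,(\varepsilon\kappa-2R\eta)>0.$$

This contradicts equilibrium. By induction, all reports are truthful.

The mechanism is finite, so it has an equilibrium. In that equilibrium nobody is fined, and (2) equals $q_\varepsilon(\theta):=\varepsilon\ell(\theta)+(1-\varepsilon)p(\theta)$. This rule converges to $q$. ∎

**Remark 4.** If deviations to countable mechanisms are used, Assumption 1(b) can be replaced by the requirement that no $u_{ij}(\cdot,\theta)$ be constant. This covers binary actions and agents with identical payoffs.

Let $w_i(\theta)$ be $u_i(\cdot,\theta)$ minus its mean, so that $u_i(w_i(\theta),\theta)>0$. Ask agent $i$ for two reports $a_i,b_i\in\Theta_i$ and a positive integer $n_i$, and select

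$$\varepsilon\ell(b)+(1-\varepsilon)p(a)+\gamma\sum_i\mathbf 1[a_{-i}\ne b_{-i}]\Big(1-\frac1{n_i}\Big)w_i(b).$$

For small $\gamma$, this is a lottery, and $b=\theta$ in every equilibrium, as in Step 3. If one agent's two reports differ with positive probability, the other agent strictly gains by raising his integer. Every equilibrium therefore has $a=b=\theta$ and selects $q_\varepsilon(\theta)$. Truthful reporting is an equilibrium, because any lie loses at least $(1-\varepsilon)\varepsilon\kappa$ in the first two terms and gains at most a constant multiple of $\gamma$ in the last.

## 4. The Folk Theorem and Disagreement

Theorem 1 isolates the cost of having only two agents. Call $\mu$ a *folk allocation* if it satisfies conditions 1 and 2 for some $(\nu^k)$.

Under Assumption 1, the folk allocations are exactly the equilibrium allocations of the game with a third agent who has no private information and nothing at stake. In that game, each principal can follow the scenario named by a majority, which no single agent can change. The proof of sufficiency then does not need condition 3, and the proof that conditions 1 and 2 are necessary is unchanged.

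We now examine condition 3. Values are *private* if $u_{ij}$ depends on the state only through $\theta_i$. If types are also independent, the punishment need not use the agents' reports at all, and there is a simple test for its existence.

**Proposition 1.** *Suppose that values are private and types are independent. For rules $d,d'$ of principal $j$, the following are equivalent.*

1. *The pair $(d,d')$ has a uniform punishment.*
2. *It has a uniform punishment that is a constant lottery.*
3. *For all nonnegative weights $\lambda_1$ on $\Theta_1$ and $\lambda_2$ on $\Theta_2$,*

$$\sum_{\theta_1}\lambda_1(\theta_1)U_{1j}(d'\mid\theta_1)+\sum_{\theta_2}\lambda_2(\theta_2)U_{2j}(d\mid\theta_2)\ \ge\ \min_{x\in X_j}\sum_{i}\sum_{\theta_i}\lambda_i(\theta_i)\,u_{ij}(x,\theta_i).$$

*Proof.* Let $z$ be a uniform punishment, and put $\bar z=\sum_\theta\pi(\theta)z(\theta)$. Average the first line of (1) over $t_1$, and the second over $t_2$, using the prior. By independence and private values,

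$$u_{1j}(\bar z,\theta_1)\le U_{1j}(d'\mid\theta_1),\qquad u_{2j}(\bar z,\theta_2)\le U_{2j}(d\mid\theta_2)\tag{3}$$

for all types. So statement 1 implies statement 2, and the converse is immediate.

Next, consider the zero-sum game in which one player chooses an action in $X_j$ and the other chooses one of the inequalities in (3). The second player receives its left side minus its right side. Statement 2 says that the first player can hold this payoff to at most zero. Statement 3 says that no mixed strategy of the second player guarantees a positive payoff. The two statements are equivalent by the minimax theorem. ∎

The test pairs agent 1's payoffs in one scenario with agent 2's payoffs in another. It fails when a punishment would hurt some type of one agent too much, relative to what some type of the other accepts on the path. The next result shows that this can happen unless the agents agree on the worst action.

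**Proposition 2.** *Suppose that values are private, Assumption 1 holds, and every type has a unique worst action in each $X_j$. The equilibrium allocations coincide with the folk allocations for all payoffs $(v_1,\dots,v_J)$ if and only if each principal has an action that is worst for all types of both agents.*

*Proof.* If principal $j$ has such an action, playing it is a uniform punishment for every pair of rules. Condition 3 is then redundant.

Suppose that principal $j$ has no such action. Then there are types $\theta_1^*$ and $\theta_2^*$ whose worst actions in $X_j$ differ. Call these actions $b$ and $a$, respectively. Fix a principal $k\ne j$ and an action $x_k^0$. Let

$$v_k(x,\theta)=\mathbf 1[x_k\ne x_k^0\text{ and }x_j\ne b],$$

and give all other principals payoff zero. Let $\mu$ be a constant allocation with $x_j=a$ and $x_k=x_k^0$. It gives every principal zero. It is a folk allocation, since principal $j$ can punish $k$ by always playing $b$.

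Suppose that $\mu$ is an equilibrium allocation. Apply condition 2 to a constant rule $q$ that plays an action other than $x_k^0$. Since $\pi$ has full support, $d_j^k$ must always play $b$.

Let $z$ be a uniform punishment for $(d_j^0,d_j^k)$. By the first line of (1), $z$ holds type $\theta_1^*$ to his lowest possible payoff, so $z(\theta_1^*,\theta_2)=b$ for every $\theta_2$. By the second line, $z(\theta_1,\theta_2^*)=a$ for every $\theta_1$. These two statements conflict at $(\theta_1^*,\theta_2^*)$. ∎

With complete information, the characterization takes a particularly short form. Each principal needs only one default lottery, to be used after every disagreement.

**Proposition 3.** *Suppose that each agent has a single type. Then $\mu\in\Delta(X)$ is an equilibrium allocation if and only if there are lotteries $z_j\in\Delta(X_j)$ and $\nu^k\in\Delta(X_{-k})$ such that:*

1. *for each $j$, both agents weakly prefer to $z_j$ the $X_j$-marginal of $\mu$ and that of every $\nu^k$ with $k\neq j$;*
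2. *for each $k$, $V_k(\mu)\ge\max_{x_k\in X_k}V_k(x_k\otimes\nu^k)$.*

*Proof.* Incentive compatibility is vacuous, and the second condition is condition 2 of Theorem 1. Given $z_j$ as in the statement, take $z_j^{rs}=z_j$ for all $r,s$.

Conversely, suppose that the conditions of Theorem 1 hold. Let $s\in S_j$ minimize $u_{1j}(d_j^s)$, and let $r\in S_j$ minimize $u_{2j}(d_j^r)$. By (1), the lottery $z_j=z_j^{rs}$ is weakly worse for both agents than each of principal $j$'s rules. ∎

For instance, suppose that the agents have exactly opposed payoffs. All of principal $j$'s lotteries must then give agent 1 the same payoff, so he can retaliate only in ways that leave both agents indifferent. In the prisoner's dilemma of Section 3, with one agent known to be of type $+$ and the other of type $-$, each principal plays $C$ with the same probability in every scenario. The only equilibrium allocation is then mutual defection. It is the agents' private information that made cooperation possible in that example.

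Private information also explains why Theorem 1 needs a separate punishment for each ordered pair. In the same example, let $d$ allow agent 1 to choose between probabilities $0$ and $1$ of $C$. Let $d'$ allow him to choose between probabilities $1/5$ and $1$. Agent 2 expects $C$ with probability $1/2$ under $d$ and $3/5$ under $d'$. Playing $C$ with probability $1/2$ is a uniform punishment for $(d,d')$, and playing it with probability $3/5$ is one for $(d',d)$. By (3), applied to the two types of agent 2, these average probabilities are forced. No single default serves both pairs.

## 5. Conclusion

With three agents, a principal can learn about his rivals' offers without giving the agents any say in how he responds. With two, he can only threaten what he would do if they disagreed, and that threat must deter both of them. When the agents' payoffs are additive across principals, this is generically the only additional restriction on equilibrium, and it is linear.

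Additivity matters because it makes the equilibria of one mechanism independent of the others. Without it, a deviator could change the agents' ranking of his rivals' actions, and so undermine the punishments that keep their reports honest. One reaction per deviator need no longer suffice. Whether a finite description of the equilibrium allocations exists in that case is an open question.
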